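\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\nor}[1]{\|#1\|}
\newcommand{\sca}[1]{\langle #1\rangle}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\MM{\mathbb{M}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\bn{\mathbf{n}}
\def\bm{\mathbf{m}}
\def\be{\mathbf{e}}
\def\bl{\mathbf{l}}
\def\ind{\mathbf{1}}
\def\supp{\operatorname{supp}}
\def\Var{\operatorname{Var}}

\begin{document}
\title{\textsc{Precise large deviations for self-intersection local times in supercritical dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I_T=\sum_x l_T(x)^q$ be the $q$-fold self-intersection local time of a symmetric random walk on $\Z^d$ with return probability $O(t^{-d/\alpha})$, and suppose that $q(d-\alpha)>d$. For stable walks, Laurent found the leading term of the logarithm of the upper tail of $I_T$. For $q\ge2$ we find the tail itself, up to a factor $1+o(1)$, and we identify the conditioned local time profile. Nothing is assumed about the extremals of the underlying Sobolev inequality. When $d>2\alpha$ the result covers all of Laurent's range of deviations, and also the scale of the mean. In the other supercritical cases a correction appears in the exponent, and we compute it.
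\end{abstract}

\section{Introduction}
Let $(X_t,t\ge0)$ be a continuous time random walk on $\Z^d$ started at $0$, with jump rate $1$ and increments of law $\mu$. We write $A$ for its generator and $p_t(x)=P(X_t=x)$.

\paragraph{Assumption H:}
\begin{itemize}
\item $\mu$ is symmetric and its support generates $\Z^d$.
\item For some $\alpha\in(0,2]$ and $C<\infty$, $p_t(0)\le Ct^{-d/\alpha}$ for all $t>0$.
\end{itemize}
With $\alpha=2$, the second condition follows from the first. It also holds under the assumption $\mu(x)\asymp|x|^{-d-\alpha}$ of \cite{Laurent}, see \cite{BL}. We study the self-intersection local time
\[
I_T=\sum_{x\in\Z^d}l_T(x)^q,\qquad l_T(x)=\int_0^T\ind_{X_s=x}\,ds,
\]
where $q>1$ is real. Throughout, we assume H and the supercriticality condition $q(d-\alpha)>d$. In this case the cheapest way to make $I_T$ very large is to spend a long time near one site. Let us recall what is known about the cost of this event.
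\begin{itemize}
\item For $q=2$ and $d\ge5$, Asselah \cite{As1} proves a large deviation principle in discrete time at the scale of the mean. Its constant is the one found by Chen and M\"orters \cite{CM} for mutual intersections. For real $q\ne d/(d-2)$, the speed is determined in \cite{As2}.
\item Castell \cite{Castell} treats the simple random walk at the critical exponent $q=d/(d-2)$ by means of an isomorphism theorem.
\item Laurent \cite{Laurent} extends her method to stable walks with $q(d-\alpha)\ge d$. He proves that $\log P(I_T\ge B^q)\sim-\kappa B$ for $T^{1/q}\ll B\ll T$, with $\kappa$ as below.
\item For the subcritical case we refer to \cite{Chen,CLM}.
\end{itemize}
All these results concern the leading term of a logarithm. Our aim is the probability itself.

\paragraph{Main results}\ \\
Put $D=d/\alpha$ and denote conjugate exponents by a prime, so that supercriticality reads $q>D'$. Let $G_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(x)dt$ and $G=G_0$. The same letters denote the convolution operators. Let $\E(u)=\sca{u,-Au}$, and let $\HH$ be the completion of the finitely supported functions for $\E$. Define
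\[
\kappa=\inf_{u\in\HH\setminus\{0\}}\frac{\E(u)}{\nor u_{2q}^2},\qquad
\M=\{f\in\HH: f\ge0,\ \nor f_{2q}=1,\ \E(f)=\kappa\}.
\]
Thus $\kappa$ is the constant $1/\rho(q)$ of \cite{Laurent}. The elements of $\M$ are called extremals, and we set $V_f=\kappa f^{2q-2}$. Finally, let
\[
\gamma=\Gamma(q+1)G(0)^{q-1},\qquad \psi(\lambda)=G(0)-G_\lambda(0),\qquad \theta=\frac{\kappa}{qb^{q-1}}.
\]
Let $\sigma^2=\lim_t\Var(I_t)/t$ if $D>2$, and $\sigma=0$ otherwise. We estimate
\[
P_{T,b}=P(I_T\ge\gamma T+b^q)
\]
when $b=b_T\to\infty$ and, for some $\varepsilon_0>0$,
\begin{equation}\label{range}
b\ll T,\qquad T=O(b^{\max(q,2q-2)}),\qquad T\le b^{D(q-1)-\varepsilon_0}.
\end{equation}
The last two conditions hold whenever $T=O(b^q)$. Hence (\ref{range}) contains both Laurent's range and the scale of the mean.

\begin{theo}[Exact asymptotics]\label{main}
Let $q\ge2$. There are $C_*>0$, a rational $\vartheta\ge0$ and an integer $j\ge0$, depending only on $\mu$ and $q$, such that under (\ref{range}) and the condition $b\,\psi(1/T)\to0$,
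\[
P_{T,b}\sim C_*\,T\,b^{\vartheta}(\log b)^j\exp\big(-\kappa b+\tfrac12\sigma^2\theta^2T\big).
\]
Moreover, there is a probability measure $\nu$ on $\M$ such that, for every bounded, uniformly continuous, translation invariant function $\Theta$ on $\ell^\infty(\Z^d)$,
\[
E\big[\Theta(l_T/b)\,\big|\,I_T\ge\gamma T+b^q\big]\longrightarrow\int\Theta(f^2)\,\nu(df).
\]
\end{theo}

If $d>2\alpha$, then $\psi(\lambda)=O(\lambda)$ and the theorem holds for $cT^{1/(2q-2)}\le b\ll T$. In particular, for all $T^{1/q}\ll B\ll T$,
\[
P(I_T\ge B^q)\sim C_*TB^\vartheta(\log B)^j\exp\big(-\kappa(B^q-\gamma T)^{1/q}\big).
\]
The condition on $\psi$ holds for $b\ll T/\log T$ if $d=2\alpha$, and for $b\ll T^{D-1}$ if $d<2\alpha$.

For $q\ge2$ and $f\in\M$, the operator $V_f^{1/2}GV_f^{1/2}$ on $\ell^2$ is of trace class, with eigenvalues $1=\beta_1>\beta_2\ge\dots$. We call $f$ \emph{nondegenerate} if $(2q-1)\beta_2<1$. The weak inequality always holds.

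\begin{prop}[The constant]\label{const}
Let $q\ge2$ and suppose that all extremals are nondegenerate. Then they are finite in number up to translation, $\vartheta=j=0$, and
\[
C_*=\sum_{f\in\M/\Z^d}\kappa\,\nor f_{2q-1}^{4q-2}\;c_f\prod_{i\ge2}\Big(\frac{1-\beta_i}{1-(2q-1)\beta_i}\Big)^{1/2},
\]
where $c_f=\exp(-\kappa\gamma\nor f_2^2/2)$ if $q=2$ and $c_f=1$ if $q>2$. The hypothesis holds for a given walk when $q$ is large. It holds for a given $q$ when $\nor{G\ind_{\{0\}^c}}_q/G(0)$ is small.
\end{prop}

The next two theorems cover the rest of Laurent's supercritical range. They show that the formula of Theorem \ref{main} does not extend to all of it.

\begin{theo}[The case $q<2$]\label{small}
Let $q<2$ and $m=\inf_{f\in\M}\nor f_2^2\in[1,\infty)$. For $T^{1/q}\ll b\ll T$,
\[
\log P_{T,b}=-\kappa b-\Big(\frac{\kappa\gamma m}{q}+o(1)\Big)b^{2-q}.
\]
\end{theo}

\begin{theo}[The time constraint]\label{time}
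Let $q\ge2$ and $J(b,T)=\inf\{\E(g):\nor g_2^2\le T,\ \nor g_{2q}^2\ge b\}$. Under (\ref{range}),
\[
\log P_{T,b}=-J(b,T)+O(\log T).
\]
If $d<2\alpha$ and $p_t(0)\asymp t^{-d/\alpha}$ for $t\ge1$, then $J(b,T)-\kappa b\asymp b\,(b/T)^{(d-\alpha)/(2\alpha-d)}$.
\end{theo}

In the last situation, the restriction $b\ll T^{D-1}$ in Theorem \ref{main} is therefore sharp up to a power of $\log T$. We do not obtain an equivalent of $P_{T,b}$ beyond the range of Theorem \ref{main}, and we do not treat the critical case $q(d-\alpha)=d$. We do not know whether degenerate extremals occur.

\paragraph{Sketch of the proof}\ \\
We first show that the large local times are close to $bf^2$ for some extremal $f$. We then cut the path at its first and last visits to a site near the peak of $f$. This gives a Poisson family of loops and two outer pieces, which we call legs. The legs produce the term $\gamma T$, and the choice of their lengths produces the factor $T$.

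An extremal may be degenerate, so one change of measure is not enough. We insert a Gaussian partition of unity in finitely many local times and use one change of measure for each value of its parameter. Under each of them the nonlinear remainder has exponential moments, and it converges in law when $q\ge2$. We are left with a finite dimensional Laplace integral with analytic phase.

Several ingredients have known sources. The use of an isomorphism theorem with Gaussian concentration comes from \cite{Castell,Laurent}. The dyadic decomposition goes back to Westwater and Le Gall, and is used for real $q$ in \cite{As2}, where a central limit theorem is also proved. The reduction to finitely many sites is in the spirit of \cite{As1,CM}. For the discrete Laplacian, the existence of extremals is due to Hua and Li \cite{HL}. Finite dimensional reductions for degenerate Laplace asymptotics appear in Bolthausen's work \cite{Bolt}.

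Section 2 collects the analytic preliminaries. Section 3 sets up the changes of measure and proves the upper bounds in Theorems \ref{small} and \ref{time}. Section 4 gives the lower bounds. Theorem \ref{main} and Proposition \ref{const} are proved in Section 5.

\section{Around the Green function and the extremals}
Fix $p\in(D',q)$. We write $l(S)=\sum_{x\in S}l(x)$ and $|l|=l(\Z^d)$. For $V\ge0$, Kac's formula gives $E_xe^{\sca{V,l_\infty}}=\sum_{i\ge0}(GV)^i1(x)$. This is at most $2$ when $\nor{GV}_\infty\le1/2$ (Khasminskii's lemma).

\begin{lemma}\label{green}
\begin{enumerate}
\item For finite $S$, $\nor{G\ind_S}_\infty\le C(\#S)^{1/D}$. Moreover $G\in\ell^p$ and $\nor u_{2p}^2\le\nor G_p\E(u)$.
\item Let $0\le V\in\ell^{q'}$. Some power of $u\mapsto G(Vu)$, depending only on $p$ and $q$, maps $\ell^\infty$ boundedly into $\ell^p$. If $u$ is bounded and $0\le u\le CG+G(Vu)$, then $\nor u_p+\nor{Vu}_1$ is bounded in terms of $C$, $\nor u_\infty$ and $\nor V_{q'}$.
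\end{enumerate}
\end{lemma}
\begin{proof}
1. Since $p_t(x)\le p_t(0)$, we have $G\ind_S\le\int_0^\infty\min(1,Ct^{-D}\#S)dt$. So the $n$-th largest value of $G$ is $O(n^{-1/D'})$. The last claim follows by duality from $\sca{u,w}^2\le\E(u)\sca{w,Gw}$ and Young's inequality.

2. For $r\in[q,\infty]$, the inequalities of H\"older and Young show that the map sends $\ell^r$ to $\ell^s$, where $1/s=1/r+1/p-1/q$. In particular it sends $\ell^q$ to $\ell^p$. Iterating proves both claims.
\end{proof}

\begin{lemma}\label{extr}
\begin{enumerate}
\item If $u_n\ge0$, $\nor{u_n}_{2q}=1$ and $\E(u_n)\to\kappa$, then after translations a subsequence converges in $\HH$ to an extremal. Every extremal $f$ is positive, belongs to $\ell^p$, and satisfies $f=G(V_ff)$.
\item Let $\M^2=\{f^2:f\in\M\}$ and $\delta>0$. There is $c>0$ such that, whenever $U\ge0$, $\nor U_q=1$ and $U$ is at $\ell^q$-distance at least $\delta$ from $\M^2$, we have $(\kappa+c)\sca{U^{q-1},u^2}\le\E(u)$ for all $u\in\HH$.
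\end{enumerate}
\end{lemma}
\begin{proof}
1. The sequence is bounded in $\ell^{2p}$, so $\nor{u_n}_\infty\ge c$. After translations it has a weak limit $f\ne0$. With $a=\nor f_{2q}^{2q}$, the Brezis--Lieb lemma gives $\kappa\ge\kappa a^{1/q}+\kappa(1-a)^{1/q}$. Hence $a=1$ and the convergence is strong. The Euler--Lagrange equation is $f=G(V_ff)$, and Lemma \ref{green} applies to it.

2. Otherwise there are such functions $U_n$, and $u_n$ as in part 1, with $\sca{U_n^{q-1},u_n^2}\to1$. Then $\nor{U_n+u_n^2}_q\to2$. Uniform convexity gives $\nor{U_n-u_n^2}_q\to0$, which contradicts part 1.
\end{proof}

Let $\zeta$ be the hitting time of $0$ and $\bn=\sum_{x\ne0}\mu(x)P_x$ the excursion measure. Write $\be_t=l_{t\wedge\zeta}$ and $\be=l_\zeta$.

\begin{lemma}\label{killed}
For each $f\in\M$ there are $\eta,C>0$ such that the following holds for all $V\ge0$ with $\nor{V-V_f}_{q'}\le\eta$.
\begin{enumerate}
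\item $(1+2\eta)\sca{V,u^2}\le\E(u)$ whenever $u(0)=0$.
\item $\sup_xE_x\,e^{(1+\eta)\sca{V,\be}}\le C$.
\item $\bn[e^{\sca{V,\be}}(1-e^{-\lambda\zeta});\zeta<\infty]\le C\psi(\lambda)$ for $\lambda\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\HH_0=\{u\in\HH:u(0)=0\}$. The map $u\mapsto\sca{V_f,u^2}$ is weakly continuous, so it attains its maximum on the unit ball of $\HH_0$. We have $\sca{V_f,u^2}\le\kappa\nor u_{2q}^2\le\E(u)$, and equality in H\"older's inequality requires $|u|$ to be proportional to $f$. So the maximum is less than $1$. H\"older's inequality extends this to nearby $V$.

2. Let $G^0$ be the Green operator of the walk killed at $\zeta$. By part 1, $G^0V$ has norm at most $(1+2\eta)^{-1}$ on $\HH_0\subset\ell^\infty$. By Lemma \ref{green}, a fixed power of it maps $\ell^\infty$ boundedly into $\ell^p\subset\ell^{2q}$, and the next power maps into $\HH_0$. Hence $\sum_i(1+\eta)^i(G^0V)^i1$ is bounded.

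3. Let $h_\lambda(x)=E_x[e^{\sca{V,\be}-\lambda\zeta};\zeta<\infty]$. Then $h_\lambda\le G_\lambda\varrho$, where $\varrho=2\delta_0+Vh_0$. By part 2 and Lemma \ref{green}, $\nor\varrho_1\le C$. Write $1-e^{-\lambda\zeta}=\lambda\int_0^\zeta e^{-\lambda t}dt$. By the Markov property and time reversal, the quantity to be bounded equals
\[
\lambda\sum_{x\ne0}h_\lambda(x)h_0(x)\le\lambda\sca{G_\lambda\varrho,G\varrho}=\sca{\varrho,(G-G_\lambda)\varrho}\le\psi(\lambda)\nor\varrho_1^2.\qedhere
\]
\end{proof}

\section{Upper bound}
From now on (\ref{range}) is in force. Note that $\theta^2T=O(b^{(2-q)^+})$. Put $L=b^\varepsilon$, with $\varepsilon>0$ so small that, for large $b$,
\begin{equation}\label{eps}
\theta L^{q+1}T^{1/D}\to0,\qquad \theta L^{q+2}b^{p/2}\le b^{(2-q)^+},\qquad bL^2\psi(L^qb^{1-q})\le1\ \text{ if }q>2 .
\end{equation}
This is possible by (\ref{range}) and $p<q$. For the third condition, use $\psi(\lambda)\le C\lambda^{\min(1,D-1)}\log(1/\lambda)$ for small $\lambda$, and $(q-1)(D-1)>1$. We set
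\[
F(l)=\sum_x\min(l(x),L)^q,\qquad \hat l=l\,\ind_{l>L}.
\]

\subsection{Step 1: the small local times}
\begin{lemma}\label{low}
\begin{enumerate}
\item There is $C$ such that for every fixed $\beta\in\R$, uniformly in $t\le2T$,
\[
\log E\exp\big(\beta\theta(F(l_t)-\gamma t)\big)\le C\beta^2\theta^2t+o(1).
\]
\item The limit defining $\sigma^2$ exists. If $t\le2T$ and $\theta^2t\to\tau<\infty$, then $\theta(F(l_t)-\gamma t)$ converges in law to $\mathcal N(0,\sigma^2\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the mean. Let $\varphi(y)=\min(y,L)^q$. By time reversal, $\frac d{dt}EF(l_t)=E\varphi'(l_t(0))$. The variable $l_\infty(0)$ is exponential with mean $G(0)$, so $E\varphi'(l_\infty(0))=\gamma+O(e^{-cL})$. Also $P(l_t(0)\ne l_\infty(0))\le Ct^{1-D}\le Ct^{1/D-1}$ for $t\ge1$. Hence
\[
\theta|EF(l_t)-\gamma t|\le C\theta L^{q-1}T^{1/D}\to0.
\]

For $l,l'\ge0$ and $S=\supp l$,
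\begin{equation}\label{cross}
|F(l+l')-F(l)-F(l')|\le2\min\big\{q(L\wedge\nor{l+l'}_\infty)^{q-1}\,l'(S),\ L^q\#S\big\}.
\end{equation}
Cut $[0,t]$ along the dyadic intervals of lengths $1,2,4,\dots$. Then $F(l_t)$ is a sum over levels $i\le C\log T$. Level $0$ consists of the bounded independent contributions of the unit intervals. Level $i\ge1$ consists of at most $3t2^{-i}$ independent cross terms $F(l+l')-F(l)-F(l')$, where $l,l'$ come from the two halves of an interval of length $2^i$.

Let $H$ be a cross term of level $i$. Given $S$, the variable $l'(S)$ has an exponential tail at scale $(\#S)^{1/D}$, by the lemmas of Khasminskii and \ref{green}. The number $\#S-1$ is dominated by a Poisson variable of mean $\min(2^i,2T)$. Also $P(\nor{l_n}_\infty>y)\le(1+n)e^{-y/G(0)}$. So (\ref{cross}) gives
\[
(EH^4)^{1/4}\le C(i+1)^q2^{i/D},\qquad E\exp(cL^{-q}T^{-1/D}|H|)\le C.
\]
For the second bound, use the first term of the minimum when $\#S\le8T$ and the second term otherwise. By Cauchy--Schwarz, $\log Ee^{y(H-EH)}\le Cy^2(i+1)^{2q}2^{2i/D}$ for $|y|\le c'L^{-q}T^{-1/D}$. Now apply H\"older's inequality across levels, with exponents $C(i+1)^2$. By (\ref{eps}) we obtain
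\[
\log Ee^{\beta\theta(F(l_t)-EF(l_t))}\le C\beta^2\theta^2t\sum_{i\le\log_2(4T)}(i+1)^{2q+2}2^{i(2/D-1)}.
\]
The series converges if $D>2$. If $D\le2$, the right side is $o(1)$. This proves part 1, and part 2 when $\tau=0$, which is always the case for $D\le2$.

Let $D>2$. The centred sum of the levels above $i$ has $L^2$-norm at most $C2^{-ci}\sqrt t$, also when $L=\infty$. For large $L$, the remaining part is a sum of independent copies of $I_{2^i}$, up to one bounded term. Letting $t\to\infty$ and then $i\to\infty$ gives part 2.
\end{proof}

\subsection{Step 2: the large local times}
\begin{lemma}\label{high}
Run $n$ walks one after another, from arbitrary points, each up to a stopping time, for a total time at most $2T$. For large $b$, their total local time $l$ satisfies
$E\exp(c\nor{l\ind_{l>L/7}}_p)\le2^nT$.
\end{lemma}
\begin{proof}
Let $t,N\in[1,4T]$ be powers of $2$. At time $s$, let $S_s$ be the set of sites whose local time has reached $t$, keeping only the first $N$ of them. Put $V_s=a\ind_{S_s}$, where $a=c_0N^{-1/D}$ and $c_0$ is such that $GV_s\le1/2$. The function $h_s=1+2GV_s$ takes values in $[1,2]$ and satisfies $(A+V_s)h_s\le0$.

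Hence $h_s(X_s)\exp\int_0^sV_r(X_r)dr$ is a supermartingale between the changes of $S_s$ and the restarts. A change multiplies it by at most $e^{2aG(0)}$, and a restart by at most $2$. Therefore
\[
R=\max_{t,N}\Big(\int V_r(X_r)dr-2aG(0)N\Big)^+\quad\text{satisfies}\quad Ee^R\le C2^n\log^2T .
\]
Let $N_t=\#\{l\ge t\}$. If $N_t\le N$, the integral is at least $atN_{2t}$. Taking $N$ minimal gives
\begin{equation}\label{rec}
tN_{2t}\le CN_t+CRN_t^{1/D}.
\end{equation}
For dyadic $t\ge\sqrt L$, put $y_t=tN_t^{1/D'}\min(1,14t/L)^r$. Since $tN_t\le2T$, we can fix $r$ so large that $y_t\le1$ at the smallest such $t$. Suppose that the maximum of $y$ exceeds $1$, and is attained at $2t$. Then $N_t\le CN_{2t}$. As $t\ge\sqrt L\to\infty$, (\ref{rec}) yields $tN_{2t}^{1/D'}\le CR$.

In all cases $N_t\le(C(1+R)/t)^{D'}$ for dyadic $t\ge L/14$. In particular $N_t=0$ for $t>C(1+R)$. Since $p>D'$, summation over $t$ gives $\nor{l\ind_{l>L/7}}_p\le C(1+R)$.
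\end{proof}

\subsection{Step 3: localization near the extremals}
\begin{prop}\label{loc}
For every $\delta>0$ there is $c>0$ such that the following holds for large $b$ and all $t\in[T,T+1]$. Outside an event of probability $e^{-(\kappa+c)b}$, the inequality $I_t\ge\gamma T+b^q$ implies that $\#\supp l_t\le4T$ and that $\hat l_t/b$ is within $\ell^q$-distance $\delta$ of $\M^2$.
\end{prop}
\begin{proof}
Let $U=\hat l_t/b$ and let $\epsilon$ be small. We have $I_t\le F(l_t)+b^q\nor U_q^q$ and $\theta b^q=\kappa b/q$. Apply a Poisson estimate, Lemma \ref{low} with $\beta$ large, and Lemma \ref{high}. Outside probability $e^{-2\kappa b}$, we may assume that
\[
\#\supp l_t\le4T,\qquad\nor U_q\ge1-\epsilon,\qquad\nor U_p\le C.
\]
Since $p<q$, we can discard the small values of $U$ and round the others down. This gives $U'\le U$ with $\nor{U-U'}_q\le\epsilon$. It is supported on at most $N$ sites and takes values in a finite set, both independent of $b$. The function $W=(U'/\nor{U'}_q)^{q-1}$ satisfies $\sca{W,l_t}\ge b\nor{U'}_q$.

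Suppose that $U$ is at distance more than $\delta$ from $\M^2$. Then either $\nor{U'}_q\ge1+\delta/4$, or Lemma \ref{extr}(2) applies to $U'/\nor{U'}_q$ with $\delta/2$. In both cases, if $\epsilon$ is small, a multiple $V$ of $W$ satisfies
\begin{equation}\label{sub}
\sca{V,u^2}\le(1-\epsilon)\E(u)\quad\text{for all }u,
\end{equation}
and $\sca{V,l_t}\ge(\kappa+c)b$. We can describe $V$ by its values and by the ranks of its sites in the order of first visit. There are at most $(CT)^N$ descriptions.

Fix a description. Switch on each value when the corresponding site is discovered, and stop if (\ref{sub}) would fail. There are at most $N$ stages, in each of which the potential is fixed and $\nor{V^{1/2}GV^{1/2}}_{2\to2}\le1-\epsilon$. By Kac's formula, each stage contributes a factor at most $1+G(0)\nor V_1/\epsilon\le C$ to the exponential moment. So each description has probability at most $C^Ne^{-(\kappa+c)b}$.
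\end{proof}

\subsection{Step 4: a finite dimensional family of changes of measure}
Fix $f\in\M$. We choose, in this order: a large finite set $\Lambda\ni0$, a large $M$, a small $\delta$, a small closed ball $\V\subset\R^\Lambda$ centred at $v_0=f^2|_\Lambda$, and a small $\lambda_0>0$. Put $N=\#\Lambda$, and let $|\cdot|_\Lambda$ be the Euclidean norm on $\R^\Lambda$. Positive values of the parameter $\lambda$ below are needed only for Theorem \ref{time}.

\begin{lemma}\label{chart}
For $v\in\V$ and $\lambda\in[0,\lambda_0]$ there are a positive function $f_v$ with $\nor{f_v}_{2q}=1$, a number $k$, and a function $\omega$ supported on $\Lambda$, such that with $W=f_v^{2q-2}$ and $V=kW+\omega$,
\[
(\lambda-A)f_v=Vf_v,\qquad v=f_v^2+\frac{\omega}{2M}\ \text{ on }\Lambda .
\]
The triple $(f_v,k,\omega)$ is continuous in $(v,\lambda)$, for the $\ell^{2q}$-norm, and equals $(f,\kappa,0)$ at $(v_0,0)$. If $q\ge2$ and $\lambda=0$, then
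\[
S(v)=\sca{V,f_v^2}+\frac{|\omega|_\Lambda^2}{4M}
\]
is real analytic in $v$.
\end{lemma}
\begin{proof}
Let $G^\Lambda_\lambda$ be the Green operator of the walk killed on $\Lambda$ and at rate $\lambda$. Let $H_\lambda a$ be the corresponding harmonic extension of $a\in\R^\Lambda$. Both depend continuously on $\lambda\ge0$, by dominated convergence in $\ell^q$. Consider in $\ell^{2q}$ the equation
\begin{equation}\label{fix}
g=H_\lambda a+kG_\lambda^\Lambda(g_+^{2q-1}).
\end{equation}
It is solved by $g=f$ at $(a,k,\lambda)=(f|_\Lambda,\kappa,0)$. There the derivative of the right side in $g$ has norm at most $(2q-1)\nor G_q\nor{V_f\ind_{\Lambda^c}}_{q'}<1$.

The implicit function theorem gives a positive solution, of class $C^1$ in $(a,k)$. The Neumann series shows that $\partial_k\nor g_{2q}>0$, so the condition $\nor g_{2q}=1$ determines $k=k(a,\lambda)$. Define $\omega=(\lambda-A)g/g-kg^{2q-2}$, which vanishes off $\Lambda$. For large $M$, the map $a\mapsto a^2+\omega/(2M)$ is a local diffeomorphism. Inverting it gives $f_v$.

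Let $q\ge2$ and $\lambda=0$. Then $f$ and $G$ belong to $\ell^{2q-2}$. Let $\mathcal B$ be the Banach space with norm $\nor{u/G}_\infty$. The inequality $G(x-y)G(y)\le G(0)G(x)$ shows that $H_0a\in\mathcal B$, and that $u\mapsto G(wu)$ has norm at most $G(0)\nor w_1$ on $\mathcal B$. Take $w=V_f\ind_{\Lambda^c}$ in the equation $f=G(V_ff\ind_\Lambda)+G(wf)$. The Neumann series converges in both $\ell^\infty$ and $\mathcal B$, so $f\asymp G$.

By the binomial series, the right side of (\ref{fix}) is therefore analytic on $\mathcal B$ near $f$. Its derivative has norm at most $(2q-1)G(0)\nor w_1<1$. The analytic implicit function theorem applies, and its solution is the previous one by uniqueness. Hence $k$, $\omega$, $a$ and $S=k+\sca{\omega,a^2}+|\omega|_\Lambda^2/(4M)$ are analytic in $v$.
\end{proof}

We may assume that $V\ge kW/2$, that $\nor{f_v^2-f^2}_q\le\delta$, and that Lemma \ref{killed} applies to $V$. We have $f_v=G_\lambda(Vf_v)$, so $\nor{f_v}_p\le C$ by Lemma \ref{green}. Also
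\begin{equation}\label{S}
S(v)=\E(f_v)+\lambda\nor{f_v}_2^2+M|v-f_v^2|_\Lambda^2\ge\kappa,
\end{equation}
where the middle term is omitted if $\lambda=0$.

\paragraph{Partition of unity.}
Let $B_f\subset\ell^q$ be a ball centred at $f^2$, of radius at most $\delta$, whose restriction to $\Lambda$ lies in a compact subset of the interior of $\V$. Let $T'$ be uniform on $[T,T+1]$ and independent of the walk. For continuous $\chi:\ell^q\to[0,1]$ supported in $B_f$, put
\[
P_\chi=E\Big[\sum_z\chi\big(\hat l_{T'}(z+\cdot)/b\big);\ I_{T'}\ge\gamma T+b^q,\ \#\supp l_{T'}\le4T\Big].
\]
By Lemma \ref{extr}, there are finitely many $f_i\in\M$ such that the translates of the half-size balls $\frac12B_{f_i}$ cover a uniform neighbourhood of $\M^2$. Take $\tilde\chi_i$ supported in $B_{f_i}$ and equal to $1$ on $\frac12B_{f_i}$. Set
$\chi_i(U)=\tilde\chi_i(U)/\max\{1,\sum_{n,z}\tilde\chi_n(U(z+\cdot))\}$.
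The sum is locally finite, and $\chi_i(f_i^2)>0$. Proposition \ref{loc} gives
\begin{equation}\label{part}
P_{T,b}\le P(I_{T'}\ge\gamma T+b^q)=\sum_iP_{\chi_i}+O(e^{-(\kappa+c)b}).
\end{equation}

\paragraph{Loops and legs.}
Let $\bm$ be the unit mass at the zero function, plus the image of $dt\,\bn(\cdot\,;\zeta>t)$ under $\be_t$. Let $\Pi_s$ be $e^{-s/G(0)}$ times the law of $\bl=s\delta_0+\sum\be$, where the sum runs over a Poisson process of intensity $s\,\bn(\cdot\,;\zeta<\infty)$. For $\Phi\ge0$ vanishing when $l(0)=0$,
\begin{equation}\label{dec}
\int_0^\infty dt\,E\sum_z\Phi(l_t(z+\cdot))=\int_0^\infty ds\,(\Pi_s\otimes\bm\otimes\bm)\big[\Phi(\bl+\be^1+\be^2)\big].
\end{equation}
To see this, cut the path at its first and last visits to $z$. The first part, reversed in time and summed over $z$, has measure $\bm$. The excursions from $z$ form a Poisson process in which infinite excursions arrive at rate $1/G(0)$. The compensation formula gives the last factor. We call $\be^1,\be^2$ the legs.

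By Lemma \ref{killed}, the martingale $f_v(X_{t\wedge\zeta})e^{\sca{V-\lambda,\be_t}}$ is uniformly integrable. Since $f_v$ vanishes at infinity,
\begin{equation}\label{doob}
E_x[e^{\sca{V-\lambda,\be}};\zeta<\infty]=f_v(x)/f_v(0).
\end{equation}
So the Doob transform of the walk by $f_v$ is recurrent and reversible. We denote its law by $Q$. The measure $e^{\sca{V-\lambda,\bl}}\Pi_s$ is the $Q$-law of the local time field when the local time at $0$ reaches $s$. Put $s=uf_v(0)^2$ and call this field $\bl_u$. It has independent stationary increments in $u$, and mean $uf_v^2$. Its loops have intensity $f_v(0)^2\bn_V$, where $\bn_V=e^{\sca{V-\lambda,\be}}\bn(\cdot\,;\zeta<\infty)$.

We use the generalized second Ray--Knight theorem \cite[Section 8.2]{MR} for $Q$. It says that for each $u$ there is a coupling in which
\begin{equation}\label{RK}
\bl_u+\phi^2=(\sqrt u\,f_v+\phi')^2 .
\end{equation}
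Here $\phi$ and $\phi'$ are centred Gaussian fields, and $\phi$ is independent of $\bl_u$. The covariance of each is half the Green function of $\lambda-A-V$ with Dirichlet condition at $0$. By Lemma \ref{killed}(1),
\begin{equation}\label{cov}
\Var\sca{w,\phi}\le C\nor w_{(2q)'}^2 .
\end{equation}

Put $\bm_V=e^{\sca{V-\lambda,\be}}\bm(d\be)$ and $l=\bl_u+\be^1+\be^2$. Let $\MM$ be the measure $du\otimes Q\otimes\bm_V\otimes\bm_V$ restricted to
\[
0.9b\le u\le1.1b,\qquad T\le|l|\le T+1,\qquad\#\supp l\le4T.
\]
Define $\bar l=bf_v^2$, $\Delta=l-\bar l$, $Z=\sca{W,\Delta}$, and
\[
B_x=l(x)^q-\bar l(x)^q-q\bar l(x)^{q-1}\Delta(x),\qquad
\mathcal R=\frac{\sum_xB_x-\gamma T}{qb^{q-1}}.
\]
The event $\sum_xl(x)^q\ge\gamma T+b^q$ is exactly $\{Z+\mathcal R\ge0\}$. The choice of $\omega$ gives the identity
\[
\sca{V,l}+Mb\,|v-l/b|_\Lambda^2=bS(v)+kZ+M|\Delta|_\Lambda^2/b .
\]
When $\hat l/b\in B_f$, we have $(Mb/\pi)^{N/2}\int_\V e^{-Mb|v-l/b|_\Lambda^2}dv=1-O(e^{-cb})$. Insert this factor in $P_\chi$, apply (\ref{dec}), and change the measure for each $v$. We obtain
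\begin{equation}\label{key}
P_\chi=(1+o(1))\Big(\frac{Mb}\pi\Big)^{N/2}\int_\V f_v(0)^2e^{-bS(v)}\,\MM\big[e^{\lambda|l|}\Psi\big]\,dv,
\end{equation}
where
\[
\Psi=\chi(\hat l/b)\,\ind_{Z+\mathcal R\ge0}\,\exp\big(-kZ-M|\Delta|_\Lambda^2/b\big).
\]
The integrand in (\ref{key}) does not depend on $\lambda$, which may thus be chosen separately for each $v$.

\subsection{Step 5: exponential moments of the remainder}
Let $K=\{\bar l>1\}$, $K'=\{f_v\ge b^{-2}\}$ and $n_0=b^{q-1}L^{-q}$. Since $\nor{f_v}_p\le C$,
\begin{equation}\label{K}
\#K+\sum_{x\notin K}\bar l(x)^s\le Cb^{p/2}\quad(s\ge p/2),\qquad \#K'\le Cb^{2p}.
\end{equation}
Call a loop \emph{long} if $\be(K^c)>n_0$ or if it leaves $K'$. We claim that
\begin{equation}\label{long}
\bn_V[\min(1,\be(K^c)/n_0)]+\bn_V(\text{leaves }K')\le\varpi:=b^{(2-q)^+-1}/L .
\end{equation}
For $q\le2$, use $\bn_V[\be(K^c)]=\sum_{K^c}f_v^2/f_v(0)^2\le Cb^{p/2-1}$ and (\ref{eps}). For $q>2$, use Lemma \ref{killed}(3) at $1/n_0$ and (\ref{eps}). The second term is $O(b^{-2})$, by the Markov property at the exit time, (\ref{doob}) and Lemma \ref{killed}(2).

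Let $l^\sharp$ be the total local time of the legs and the long loops, and let $l^\flat=l-l^\sharp$. Put
\[
\Xi_u=\sum_{K\setminus\Lambda}W(\sqrt{\bl_u}-\sqrt uf_v)^2,\quad
Y=\nor{l\,\ind_{l>\max(L,4\bar l)}}_q,\quad
W_1=W\ind_{\Lambda^c}+\delta W+b^{1-q}\ind_\Lambda,
\]
and
\[
R^*=\Xi_u+\sca{W_1,l^\sharp}+\delta^{q-1}Y+\frac{l^\flat(K^c)}{n_0}+\theta\big(F(l^\sharp)-\gamma|l^\sharp|\big)^++\theta L^qb^{p/2}.
\]

\begin{lemma}\label{dom}
Let $Z_u=\sca{W,\bl_u}-b$. If $M$ is large given $\Lambda$, then $\MM$-almost everywhere
\[
\Psi\le\exp\Big(C_0R^*-\frac{k\gamma\,l(\Lambda)}{qb^{q-1}}\Big),\qquad \Psi\le\exp(C_0R^*-\delta|Z_u|),
\]
where $C_0$ does not depend on $\Lambda$, $M$ or $\delta$.
\end{lemma}
\begin{proof}
We may assume that $\hat l/b\in B_f$. Then $Y\le\frac43\nor{\hat l-\bar l}_q\le3\delta b$, and $B_x\le C_\Lambda b^{q-2}\Delta(x)^2$ on $\Lambda$. At every site, Taylor's formula in $\sqrt l$ gives
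\begin{equation}\label{B}
0\le B\le C\bar l^{\,q-1}(\sqrt l-\sqrt{\bar l})^2\ind_{l\le4\bar l}+l^q\ind_{l>4\bar l}.
\end{equation}
Summing and using (\ref{K}), we get
\[
\sum_{x\notin\Lambda}B_x\le Cb^{q-1}\sum_{K\setminus\Lambda}W(\sqrt l-\sqrt{\bar l})^2+Y^q+CL^qb^{p/2}+F(l\ind_{K^c}).
\]
Next,
\begin{equation}\label{three}
(\sqrt l-\sqrt{\bar l})^2\le3(\sqrt{\bl_u}-\sqrt uf_v)^2+3(\sqrt u-\sqrt b)^2f_v^2+3(\be^1+\be^2),
\end{equation}
and $(\sqrt u-\sqrt b)^2\le C\Delta(0)^2/b$. Finally,
\[
F(l\ind_{K^c})\le F(l^\sharp)+qL^{q-1}l^\flat(K^c),\qquad T+1\ge|l^\sharp|+l(\Lambda)-l^\sharp(\Lambda).
\]
Together these give $\mathcal R\le\bar{\mathcal R}-\gamma l(\Lambda)/(qb^{q-1})$, where $\bar{\mathcal R}=C_\Lambda|\Delta|_\Lambda^2/b+CR^*$.

The first bound follows from $-kZ\le k\mathcal R$. For the second, $Z\ge-\bar{\mathcal R}$ implies $-kZ\le(k+\delta)\bar{\mathcal R}-\delta|Z|$, and $\delta|Z|\ge\delta|Z_u|-\sca{W_1,l^\sharp}$.
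\end{proof}

\begin{lemma}\label{crude}
There is $C_1$ with the following property. For every $r\ge1$, if $\Lambda$ is large and $\delta$ is small, then uniformly in $v$ and $\lambda$,
\[
\MM[e^{rR^*}]\le Cb^{C_1}\exp\big(C\theta^2T+o(b^{(2-q)^+})\big).
\]
The constant $C$ may depend on all the choices, but $C_1$ does not.
\end{lemma}
\begin{proof}
Fix $u$ and the lengths of the legs. Integration over them costs a factor $CbT^2$. Each leg has mass at most $C$, by Lemma \ref{killed}. By H\"older's inequality we may treat the terms of $R^*$ separately, with a larger $r$. The last term is controlled by (\ref{eps}).

\emph{The term $\Xi_u$.} By (\ref{RK}), $|\sqrt{\bl_u}-\sqrt uf_v|\le|\phi|+|\phi'|$. By (\ref{cov}), the covariance operator of $W^{1/2}\ind_{K\setminus\Lambda}\phi$ has norm at most $C\nor{W\ind_{\Lambda^c}}_{q'}$, which is as small as we like. Its trace is at most $C\sum_KW$. Hence
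\begin{equation}\label{Xi}
Q[e^{r\Xi_u}]\le\exp\Big(Cr\sum_KW\Big).
\end{equation}
For $q\ge2$ the sum is bounded, since $2q-2>p$. For $q<2$ it equals $b^{1-q}\sum_K\bar l^{\,q-1}\le Cb^{1-q+\max(q-1,p/2)}=o(b^{2-q})$.

\emph{The term $l^\flat(K^c)/n_0$.} This is a compound Poisson variable with jumps at most $1$. By (\ref{long}) its mean is at most $2b\varpi$. So its exponential moment is at most $e^{Cb\varpi}$.

\emph{The term $Y$.} We have $l^\flat\le\bl_u\ind_{K'}\le2.2\,\bar l+2\phi'^2\ind_{K'}$. Where $l>4\bar l$, this implies $l\le7\max(\phi'^2\ind_{K'},l^\sharp)$. Therefore
\[
Y\le28\,\big\|(|\phi'|-\sqrt{L/28})^+\ind_{K'}\big\|_{2q}^2+7\nor{l^\sharp\ind_{l^\sharp>L/7}}_q .
\]
By (\ref{K}), the first norm vanishes with probability at least $1/2$. By (\ref{cov}) and Gaussian concentration, its square has a bounded exponential moment of some fixed order. This suffices if $\delta$ is small.

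\emph{The terms involving $l^\sharp$.} Let $\Phi$ be the exponential of $r$ times
\[
\sca{W_1,l^\sharp}+\delta^{q-1}\nor{l^\sharp\ind_{l^\sharp>L/7}}_q+\theta(F(l^\sharp)-\gamma|l^\sharp|)^+,
\]
multiplied by the indicator that $|l^\sharp|\le T+1$ and $\#\supp l^\sharp\le4T$. Suppose that $l^\sharp$ is made of $n$ pieces. We claim that for any fixed $s$, if $\Lambda$ is large and $\delta$ is small,
\begin{equation}\label{pieces}
\bn^{\otimes n}[\Phi^s]\le(CT)^ne^{C\theta^2T}.
\end{equation}
We again separate the terms by H\"older's inequality. Khasminskii's lemma handles the first, since $\nor{W_1}_{q'}$ is small. Lemma \ref{high} handles the second.

By (\ref{cross}), $F(l^\sharp)-\gamma|l^\sharp|$ is at most the sum over the pieces of $F(\be)-\gamma|\be|$, plus $2qL^{q-1}$ times the time spent by each piece in the range of the earlier ones. Since $\theta L^{q-1}T^{1/D}\to0$, these times contribute a factor at most $2$ per piece. Lemma \ref{low} and a union bound over integer times give, for every fixed $\beta$,
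\[
E\sup_{t\le2T}\exp\big(\beta\theta(F(l_t)-\gamma t)-C\beta^2\theta^2t\big)\le CT.
\]
The durations add up to at most $T+1$, so (\ref{pieces}) follows.

By Lemma \ref{killed}(2) and H\"older's inequality, (\ref{pieces}) remains true with the weight $e^{\sca{V,l^\sharp}}$ inserted. Now sum over the number $n$ of long loops, and use H\"older's inequality with (\ref{long}). The integral of $\Phi$ is at most
\[
C\sum_{n\ge0}\frac{(2b)^n}{n!}\,\varpi^{n(1-1/s)}\big((CT)^{n+2}e^{C\theta^2T}\big)^{1/s}
\le CT^2\exp\big(C\theta^2T+Cb\varpi(T/\varpi)^{1/s}\big).
\]
For large $s$, depending only on $\varepsilon$ and $q$, the last term is $o(b^{(2-q)^+})$.
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{small} and \ref{time}}
Let $q<2$, take $\lambda=0$, and fix $\epsilon>0$. Extremals belong to $\ell^p\subset\ell^2$. We can arrange that $k\,l(\Lambda)\ge(\kappa m-\epsilon)b$ whenever $\hat l/b\in B_f$. Since $T\ll b^q$, we have $\theta^2T=o(b^{2-q})$. By (\ref{S}), (\ref{key}) and Lemmas \ref{dom} and \ref{crude},
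\[
\log P_\chi\le-\kappa b-\tfrac\gamma q(\kappa m-\epsilon)b^{2-q}+o(b^{2-q}).
\]
With (\ref{part}), this is the upper bound in Theorem \ref{small}.

Now let $q\ge2$ and fix $v$. If $b\nor{f_v}_2^2\le T$ at $\lambda=0$, take $\lambda=0$. Otherwise choose $\lambda\in(0,\lambda_0]$ with $b\nor{f_v}_2^2=T$. Such a $\lambda$ exists because $\nor{f_v}_2^2$ is continuous for $\lambda>0$, lower semicontinuous at $0$, and at most $C/\lambda_0$ at $\lambda_0$.

In both cases, (\ref{S}) gives $bS(v)-\lambda T\ge\E(\sqrt bf_v)\ge J(b,T)$. Hence $P_\chi\le T^Ce^{-J(b,T)}$. Finitely supported test functions show that $J(b,T)=\kappa b+o(b)$, so the error in (\ref{part}) is negligible. \qed

\section{Lower bound}
\begin{proof}[End of the proof of Theorem \ref{small}]
Let $f\in\M$, translated so that $f(0)=\max f$, and let $\epsilon>0$. Put $m_f=\nor f_2^2$ and define $b_1$ by
\[
b_1^q=b^q+\gamma(m_f+\epsilon)b+\epsilon b.
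\]
Let $t_*$ be the time at which $\sca{f^{2q-2},l_t}$ reaches $b_1$. By H\"older's inequality, $I_{t_*}\ge b_1^q$. The Doob transform $Q$ by $f$ is positive recurrent with invariant law $f^2/m_f$, so $t_*/b\to m_f$ under $Q$. Up to time $t_*$ we have $dP/dQ=e^{-\kappa b_1}f(0)/f(X_{t_*})\ge e^{-\kappa b_1}$. Thus
\[
P(t_*\le(m_f+\epsilon)b)\ge\tfrac12e^{-\kappa b_1}.
\]
Apply Lemma \ref{low} with $\beta=-1$, noting that $\theta T\ll b$. With probability at least $1/2$, the rest of the path has self-intersection local time at least $\gamma(T-t_*)-\epsilon b$. By superadditivity, $P_{T,b}\ge\frac14e^{-\kappa b_1}$. Finally $\kappa b_1\le\kappa b+\theta(b_1^q-b^q)$. Let $\epsilon\to0$ and optimize over $f$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{time}]
If $T\ge b^{q-1}$, then $b\psi(1/T)\to0$. The lower bound then follows from $J\ge\kappa b$ and Theorem \ref{main}, whose proof does not use the present section.

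Suppose that $T\le b^{q-1}$, and put $b_1=b+\gamma+1$. It suffices to bound $P(\nor{l_T}_q\ge b_1-1)$ from below. Take $g\ge0$ admissible for $J=J(b,T)$, with $\E(g)\le J+1$, and let $W=(g/\nor g_{2q})^{2q-2}$. By Lemma \ref{extr} we may assume, after translating and passing to a subsequence, that $W\to f^{2q-2}$ in $\ell^{q'}$ for some $f\in\M$.

For $\lambda>0$, let $k$ be the minimum of $\E(h)+\lambda\nor h_2^2$ under the constraint $\sca{W,h^2}=1$. By the Perron--Frobenius theorem for the compact operator $W^{1/2}G_\lambda W^{1/2}$, there is a unique positive minimizer $h$, and it is continuous in $\lambda$. We have $\lambda\nor h_2^2\le k\le C$ for $\lambda\le1$. So we can choose $\lambda\in[1/T,Cb/T]$ such that $T_1=b_1\nor h_2^2\le T$, with equality unless $\lambda=1/T$. Then
\begin{equation}\label{dual}
kb_1-\lambda T_1\le kb-\lambda T+C\le\E(g)+C .
\end{equation}
Since $\lambda\to0$, we have $k\to\kappa$, so Lemma \ref{killed}(1) applies to $kW$. By the min-max principle, the Doob transform $Q$ by $h$ has spectral gap at least $\lambda\ge1/T$.

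Start $Q$ from its invariant law. The process $H_t=\int_t^{t+T_1}W(X_s)ds-b_1$ is stationary, centred, $1$-Lipschitz and bounded by $T$. We claim that
\[
Q(|H_0|\le1)\ge cT^{-4}.
\]
We may assume that this probability is at most $1/2$. Then $Q(H_0>0)$ and $Q(H_0<0)$ are both at least $1/(4T)$. By the spectral gap, $Q(H_0>0>H_{T^2})\ge cT^{-2}$. On this event, $H$ spends at least one unit of time in $[-1,1]$ before time $T^2$. Stationarity proves the claim.

By reversibility, $h(X_0)\ge h(X_{T_1})$ on at least half of the event $\{|H_0|\le1\}$. On that part,
\[
\frac{dP}{dQ}=\frac{h(X_0)}{h(X_{T_1})}e^{-k\sca{W,l_{T_1}}+\lambda T_1}\ge c\,e^{-kb_1+\lambda T_1},\qquad\nor{l_{T_1}}_q\ge b_1-1.
\]
The starting point does not affect the law of $\nor{l_T}_q$. With (\ref{dual}), we get $P_{T,b}\ge cT^{-4}e^{-J}$.

It remains to estimate $J$ when $\psi(\lambda)\asymp\lambda^{D-1}$ and $D<2$. For $w\ge0$ with $\nor w_{(2q)'}=1$, we have $\sca{w,G_\lambda w}\le\sca{w,Gw}-\psi(\lambda)\nor w_\infty^2$. Also $\sca{w,Gw}\le\nor G_p\nor w_{(2p)'}^2$ is small when $\nor w_\infty$ is small. So $\sca{w,G_\lambda w}\le1/\kappa-c\psi(\lambda)$. By duality,
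\[
J\ge\kappa b+cb\psi(\lambda)-\lambda T.
\]
Conversely, let $f\in\M$. Since $V_ff\in\ell^1$, the function $g=G_\lambda(V_ff)$ satisfies
\[
\E(g)\le\kappa,\qquad\nor g_{2q}\ge\sca{V_ff,g}/\kappa\ge1-C\psi(\lambda),\qquad\nor g_2^2\le C\psi(\lambda)/\lambda.
\]
Hence $J\le\kappa b+Cb\psi(\lambda)$ provided that $Cb\psi(\lambda)\le\lambda T$. Take for $\lambda$ a small, respectively a large, multiple of $(b/T)^{1/(2-D)}$.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{const}}
In this section $q\ge2$, $\lambda=0$ and $b\psi(1/T)\to0$. Passing to subsequences, we assume that $\theta^2T\to\tau<\infty$. With $\phi$ as in (\ref{RK}), put
\[
\xi=\phi-\sca{f_v^{2q-1},\phi}f_v,\qquad
\mathcal R_\infty=2(q-1)\sca{W,\xi^2}-\frac\gamma2\nor{f_v}_2^2\ind_{q=2}+\frac{\mathcal N}\kappa,
\]
where $\mathcal N$ is an independent centred normal variable of variance $\sigma^2\tau$.

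\begin{prop}\label{limit}
If $\Lambda$ is large and $\delta$ is small, then uniformly in $v\in\V$,
\[
\frac{f_v(0)^2}{T}\,\MM[\Psi]\longrightarrow\chi(f_v^2)\,\frac{\sca{V,f_v}^2}k\;E\exp\big(k\mathcal R_\infty-4M|f_v\xi|_\Lambda^2\big).
\]
The limit is finite and continuous in $v$.
\end{prop}
\begin{proof}
We prove convergence along every convergent sequence $v=v_b$. This implies both uniformity and continuity. In limits, $v$ denotes the limit point.

\emph{Uniform integrability.} Let $\MM_0=T^{-1}e^{-\delta|Z_u|}\MM$. The process $Z_u$ increases at rate at least $f_v(0)^{2q}$, so $\int e^{-\delta|Z_u|}du\le C$ on every path. Given the loops, the legs have total mass at most $CT$. Hence, for every nonnegative function $\Phi$ of the loops up to $u_1=1.1b$,
\begin{equation}\label{M0}
\MM_0[\Phi]\le C\,Q[\Phi].
\end{equation}
Let $\mathcal G$ be the event that there is no long loop up to $u_1$, that $\bl_{u_1}(K^c)\le n_0$, and that $Y=0$. Note that $Y>0$ implies $Y>L$. So (\ref{long}), (\ref{M0}) and Lemma \ref{crude} give $\MM_0(\mathcal G^c)\le C/L$. By H\"older's inequality and Lemma \ref{crude} with $r$ large,
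\[
\MM_0[e^{C_0R^*};\mathcal G^c]\le(C/L)^{1-1/r}(Cb^{C_1})^{1/r}\to0 .
\]

For $0.9b\le u\le u_1$, the variable $\Xi_u$ is comparable, with universal constants, to
\[
\sum_{K\setminus\Lambda}W\Big(\sqrt{\bar l^2+(\bl_u-uf_v^2)^2}-\bar l\Big).
\]
This is a convex function of a martingale in $u$. Doob's inequality and (\ref{Xi}) show that $\sup_u\Xi_u$ has a bounded exponential moment of any prescribed order, if $\Lambda$ is large.

On $\mathcal G$, $l^\sharp$ consists of the two legs. Given the loops and the lengths of the legs, the terms of $R^*$ involving $l^\sharp$ have bounded exponential moments. This follows as in (\ref{pieces}), but no union bound over times is needed. Thus $\MM_0[e^{2C_0R^*};\mathcal G]\le C$. By Lemma \ref{dom}, $\Psi e^{\delta|Z_u|}$ is uniformly integrable under $\MM_0$. It remains to find the limit law of the variables that define it.

\emph{The loops.} We claim that under $e^{-\delta|Z_u|}du\otimes Q$,
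\begin{equation}\label{clt}
\big(Z_u,\ (\bl_u-\bar l)/\sqrt b\big)\ \Longrightarrow\ e^{-\delta|z|}dz\otimes\text{law}(2f_v\xi),
\end{equation}
in the sense of finite dimensional distributions. By Lemma \ref{killed}, the jump measures of $Z_u$ and of each $\bl_u(x)$ have uniformly bounded exponential moments, and they depend continuously on $v$. Let $u_*$ be the first $u$ at which $Z_u\ge-y$, where $y$ is a large constant. The overshoot has bounded mean, uniformly in $y$ and $b$.

We have $u_*/b\to1$. By the functional central limit theorem, $(\bl_{u_*}-u_*f_v^2)/\sqrt b$ converges to $2f_v\phi$, jointly with its pairing with $W$. Since $Z_{u_*}$ is tight, $(u_*-b)/\sqrt b$ converges jointly to $-2\sca{f_v^{2q-1},\phi}$. So $(\bl_{u_*}-\bar l)/\sqrt b$ converges to $2f_v\xi$.

After $u_*$, the process $Z_u$ leaves any compact set in bounded time. Meanwhile the second component in (\ref{clt}) moves by $o(1)$. Apply the strong Markov property at $u_*$ and let $b\to\infty$. Then let $y\to\infty$ and use Blackwell's renewal theorem for the limiting subordinator, which has mean $1$ and a positive drift. This proves (\ref{clt}).

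\emph{The legs.} By Lemma \ref{killed}(3), $Q[1-e^{-|\bl_{u_1}|/T}]\le Cb\psi(1/T)\to0$. So $|\bl_u|=o(T)$ in $\MM_0$-measure. The admissible pairs of leg lengths then have total measure $(1+o(1))T$, and both lengths tend to infinity in measure. The constraint $\#\supp l\le4T$ removes a mass $o(1)$, because the jump rates under $P$ and $Q$ are at most $1$.

As $t\to\infty$, the density $e^{\sca{V,\be_t}}\ind_{\zeta>t}$ converges in $L^1(\bn)$ to $e^{\sca{V,\be}}\ind_{\zeta=\infty}$, uniformly in $v$. Write $e^{\sca{V,\be}}=1+\int_0^\zeta V(X_t)e^{\sca{V,\be_t}}dt$. By time reversal and (\ref{doob}), the limiting mass is
\begin{equation}\label{mass}
\frac1{G(0)}+\sum_x\frac{f_v(x)}{f_v(0)}V(x)\Big(1-\frac{G(x)}{G(0)}\Big)=\frac{\sca{V,f_v}}{f_v(0)} .
\end{equation}
In particular $Z-Z_u=\sca{W,\be^1+\be^2}$ converges in law, independently of the loops.

The limit in Lemma \ref{low}(2) is unaffected by a change of any initial segment of the walk. It therefore persists under the limiting leg measure, which is absolutely continuous, and it is independent of $Z-Z_u$. The cross term between the legs is negligible by (\ref{cross}) and (\ref{eps}). So $\theta(F(l^\sharp)-\gamma|l^\sharp|)$ converges to $\mathcal N$, independently of the other limits.

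\emph{The remainder.} We work on $\mathcal G$, where $l\le\max(L,4\bar l)$. Dominated convergence gives $\hat l/b\to f_v^2$ in $\ell^q$, in measure. For a finite set $\Lambda'$, Taylor's formula and (\ref{clt}) give
\[
\frac1{qb^{q-1}}\sum_{\Lambda'}B_x\ \Longrightarrow\ 2(q-1)\sum_{\Lambda'}W\xi^2 .
\]
By (\ref{B}), $b^{1-q}\sum_{K\setminus\Lambda'}B_x\le C\sum_{K\setminus\Lambda'}W(\sqrt l-\sqrt{\bar l})^2+o(1)$. In (\ref{three}), the first and third terms have $\MM_0$-integrals bounded uniformly in $x$; for the first, use Doob's $L^2$ inequality and (\ref{M0}). The factor $(\sqrt u-\sqrt b)^2$ is tight. Since $W$ is uniformly summable, the contribution of $K\setminus\Lambda'$ vanishes as $\Lambda'\uparrow\Z^d$.

On $K^c$ we have $l\le L$ and $|B-l^q|\le CL\bar l^{\,q-1}$. By (\ref{K}), (\ref{eps}) and $\bl_u(K^c)\le n_0$,
\[
\sum_{K^c}B_x-\gamma T=F(l^\sharp)-\gamma|l^\sharp|-\gamma\,\bl_u(K)+o(b^{q-1}).
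\]
If $q>2$, the mean of $\bl_{u_1}(K)$ is $O(b^{\max(1,p/2)})=o(b^{q-1})$. If $q=2$, then $\bl_u(K)/b\to\nor{f_v}_2^2$, by (\ref{clt}) and the uniform summability of $f_v^2$. Thus $\mathcal R$ converges to $\mathcal R_\infty$, jointly with the other variables.

In the limit, $Z$ has Lebesgue distribution and is independent of $(\mathcal R_\infty,\xi)$. Since $\int\ind_{z+\mathcal R\ge0}\,e^{-kz}dz=e^{k\mathcal R}/k$, the result follows from (\ref{mass}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the following consequence of the resolution of singularities \cite[Chapter 7]{AGV}. Let $S$ be real analytic near a point $v_0\in\R^N$ at which it is minimal. Then there are a neighbourhood of $v_0$, a rational $\varrho\ge0$ and an integer $j\ge0$ such that the measures
\[
b^{\varrho}(\log b)^{-j}e^{-b(S(v)-S(v_0))}dv
\]
converge vaguely on this neighbourhood to a measure whose support contains $v_0$. Since $S(v)-S(v_0)\le C|v-v_0|^2$, we have $\varrho\le N/2$.

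Apply this to the function $S$ of Lemma \ref{chart}, taking $\V$ inside the neighbourhood. The limit measure is carried by $\{S=\kappa\}$. By (\ref{S}), on this set $f_v\in\M$, $\omega=0$, $k=\kappa$ and $v=f_v^2|_\Lambda$. In particular $\chi(f_v^2)$ vanishes at the points of this set near $\partial\V$. Also $Ee^{k\mathcal N/\kappa}=e^{\sigma^2\tau/2}$ there. So (\ref{key}) and Proposition \ref{limit} give
\[
P_\chi=\Big(\int\chi(g^2)\,\nu_f(dg)+o(1)\Big)\,T\,b^{N/2-\varrho}(\log b)^je^{-\kappa b+\sigma^2\tau/2}.
\]
Here $\nu_f$ is a finite measure on $\M$, independent of $\tau$, and the integral is positive if $\chi(f^2)>0$. Sum over the $\chi_i$ in (\ref{part}), and keep the terms for which $(N/2-\varrho,j)$ is largest in lexicographic order. This proves the stated equivalent for $P(I_{T'}\ge\gamma T+b^q)$.

The equivalent is unchanged when $T$ and $b^q$ vary by $O(1)$, and $I_{T'-1}\le I_T\le I_{T'}$. So it holds for $P_{T,b}$, and the events defined with $T$ and $T'$ differ by a set of negligible relative probability. For the last assertion, take $0\le\Theta\le1$, replace $\chi_i$ by $\chi_i\Theta$, and use $\nor{l_T-\hat l_{T'}}_\infty\le L+1=o(b)$.
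\end{proof}

\begin{proof}[Proof of Proposition \ref{const}]
Let $f^\perp$ be the $\E$-orthogonal complement of $f$ in $\HH$. For small $w\in f^\perp$,
\[
\frac{\E(f+w)}{\nor{f+w}_{2q}^2}=\kappa+\E(w)-(2q-1)\sca{V_f,w^2}+o(\E(w)),
\]
and $\beta_2=\sup_{f^\perp}\sca{V_f,w^2}/\E(w)$. So a nondegenerate $f$ is isolated in $\M$, and (\ref{S}) gives $S(v)\ge\kappa+c|v-v_0|_\Lambda^2$. By compactness, $\M/\Z^d$ is finite. We take one $f_i$ in each orbit, with balls so small that $\chi_i(f_i^2)=1$.

By Proposition \ref{limit}, the part of (\ref{key}) where $|v-v_0|_\Lambda>R/\sqrt b$ is negligible as $R\to\infty$. For $v=v_0+y/\sqrt b$ with $y$ bounded, use the change of measure attached to $v_0$ instead of $v$. This only replaces $|\Delta|_\Lambda^2/b$ by $|y-\Delta/\sqrt b|_\Lambda^2$ in $\Psi$. The latter is at least $|\Delta|_\Lambda^2/(2b)-|y|_\Lambda^2$, so the proof of Proposition \ref{limit} applies for large $M$. Integrating in $y$ removes the Gaussian factor, and
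\[
P_{\chi_i}\sim Te^{-\kappa b}\,\kappa^{-1}\sca{V_f,f}^2\,Ee^{\kappa\mathcal R_\infty},\qquad f=f_i.
\]
The map $\phi\mapsto\xi$ is a bijection from $\HH_0$ to $f^\perp$ that preserves the form $\E(w)-\sca{V_f,w^2}$. Diagonalizing, $\sca{V_f,\xi^2}$ has the law of $\sum_{i\ge2}\beta_i\mathcal N_i^2/(2(1-\beta_i))$, with independent standard normal variables $\mathcal N_i$. This gives the product in the statement.

Finally we check the two sufficient conditions. Translate $f$ so that $f(0)=\max f$. The min-max principle and H\"older's inequality give $\beta_2\le\nor{f\ind_{\{0\}^c}}_{2q}^{2q-2}$. Testing with $u=G$ gives $\kappa\le1/G(0)$.

Let $h=\max_{x\ne0}G(x)/G(0)<1$. Apply $\sca{f,w}^2\le\kappa\sca{w,Gw}$ to $w=\delta_0+\delta_x$. This yields $f(x)^2\le(1+h)/2$ for $x\ne0$. For fixed $p$, also $\nor f_{2p}^2\le\nor G_p/G(0)$. So $\beta_2$ decays exponentially as $q\to\infty$.

For the second condition, Young's inequality gives
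\[
G(0)\le1/\kappa=\sca{f^{2q-1},Gf^{2q-1}}\le G(0)f(0)^{2q-2}+\nor{G\ind_{\{0\}^c}}_q .
\]
If the last term is small compared with $G(0)$, then $f(0)$ is close to $1$ and $\beta_2$ is small.
\end{proof}

\end{document}
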